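\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\tlpp}{\mathrm{TLPP}}
\newcommand{\tlppo}{\mathsf{TLPP}_0}
\newcommand{\cfp}{\mathrm{CFP}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leT}{\leq_{\mathrm T}}

\title{Caristi's fixed point theorem and leftmost paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

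\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Duque, Shafer, Towsner and Yokoyama that Caristi's fixed point theorem, for Baire or for Borel functions, is equivalent over $\rca$ to the transfinite leftmost path principle. A relatively leftmost path through a tree of nested balls converges to a fixed point. Conversely, a counterexample to the principle gives a Caristi map with no fixed point and with explicit Baire and Borel codes.
\end{abstract}

\maketitle

\section{Introduction}

Caristi's theorem finds a fixed point for a map that need not be continuous. Its hypothesis is that the distance by which the map moves a point is paid for by a drop in a potential.

\begin{Definition}\label{defSystem}
Let $\X$ be a complete metric space, let $V\colon\X\to[0,\infty)$ be lower semi-continuous, and let $f\colon\X\to\X$. We call $(\X,f,V)$ a \emph{Caristi system} if $d(x,f(x))\leq V(x)-V(f(x))$ for every $x\in\X$.
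\end{Definition}

\begin{Theorem}[Caristi~\cite{Caristi}]
If $(\X,f,V)$ is a Caristi system, then $f$ has a fixed point.
\end{Theorem}

The theorem follows from Ekeland's variational principle~\cite{Ekeland}, which has the strength of $\pica$~\cite{FSY}, while its restriction to continuous $f$ and $V$ has the strength of $\aca$~\cite{PY}. Fern\'andez-Duque, Shafer, Towsner and Yokoyama~\cite[Theorem~6.10]{FSTY} proved that for Baire or Borel $f$ it is equivalent to Towsner's transfinite leftmost path principle, $\tlpp$~\cite{Towsner}. That principle has since been characterized by $\omega$-model reflection~\cite{SY,Suzuki}, but we know of no second proof of the equivalence with Caristi's theorem. Our aim is to give a direct one.

To prove Caristi's theorem, the authors of~\cite{FSTY} turn $\tlpp$ into a comprehension scheme, construct a relativized potential together with its Lipschitz envelopes, and apply results of~\cite{FSY} on Ekeland's principle. We instead apply $\tlpp$ to the tree of sequences $q_0,a_0,q_1,a_1,\ldots$ of radii and centres satisfying
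\[
V_n(a_n)<q_n\qquad\text{and}\qquad d(a_n,a_{n+1})<q_n-q_{n+1},
\]
where the $V_n$ are the continuous functions that code $V$. Once $V$ has been doubled, the centres along a relatively leftmost path converge to a fixed point.

For the reversal, they first obtain $\aca$, then obtain $\atr$ from a transfinite construction of trees, and then derive a comprehension form of $\tlpp$. To cover Baire functions they also formalize the theorem that Borel maps on the Baire space are Baire. We go from $\aca$ to $\tlpp$ in one step. A counterexample to $\tlpp$ itself supplies every jump hierarchy that we need, and a single limit formula gives the codes.

Several ingredients are borrowed. The nesting relation between balls is the strict form of the Bishop--Phelps order used by Ekeland~\cite{Ekeland}, also known as the order on formal balls~\cite{EH}. The potential in our reversal, and the idea of lowering it by writing a path into a column, come from~\cite{FSY,FSTY}. Reading a leftmost path off a family of witnesses adapts the argument of~\cite[Lemma~2.4]{FSTY}, which goes back to Marcone~\cite{Marcone}. The limit formula is a transfinite form of Shoenfield's limit lemma, and the jump was used as a Baire function in a reversal by Barrett, Downey and Greenberg~\cite{BDG}. Beyond textbook material, the only result we quote is Towsner's Theorem~\ref{thmTowsner}. It gives the basic fact that $\tlpp$ implies $\atr$, on which~\cite{FSTY} also relies.

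\section{Jump hierarchies and leftmost paths}

Our reference for second-order arithmetic is~\cite{Simpson}. We write $\sigma\sqsubset\Lambda$ if $\sigma$ is an initial segment of $\Lambda$, and $[T]$ for the class of paths through a tree $T\subseteq\Nb^{<\Nb}$. The lexicographic order on paths is denoted by $<$. Functions are identified with their graphs when they serve as oracles.

Let $\prec$ be a well-order and $Z$ a set. The \emph{jump hierarchy} over $Z$ along $\prec$ is the set $Y$ of pairs $\la n,\alpha\ra$, with $\alpha$ in the field of $\prec$, whose columns satisfy
\[
Y_\alpha=(Y_{\prec\alpha}\oplus Z)',\qquad\text{where }Y_{\prec\alpha}=\{\la n,\beta\ra\in Y:\beta\prec\alpha\}.
\]
We put $Z^\prec=Y\oplus Z$. The hierarchy is unique in $\aca$, and it always exists in $\atr$. The statement $\Gamma\leT Z^\prec$ means that $Z^\prec$ exists and computes $\Gamma$.

\begin{Definition}[\cite{Towsner}]
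$\tlpp$ says that for every well-order $\prec$ and every tree $T$ with a path, there is $\Lambda\in[T]$ such that no $\Gamma\in[T]$ satisfies both $\Gamma<\Lambda$ and $\Gamma\leT(\Lambda\oplus T)^\prec$. The theory $\tlppo$ is $\rca+\tlpp$.
\end{Definition}

In~\cite{Towsner,FSTY} the condition on $\Gamma$ is that it be $\Sigma_\prec$ in $\Lambda\oplus T$. As a total function with computably enumerable graph is computable, this merely shifts successor orders by one and yields the same principle.

\begin{Theorem}[Towsner~{\cite[Theorem~4.2]{Towsner}}]\label{thmTowsner}
Over $\rca$, $\tlpp$ implies $\atr$. Its instance for the empty order already does so.
\end{Theorem}

In particular, the principle is unchanged if one also requires it to assert that the hierarchies exist.

\section{Function codes and the Turing jump}

Spaces and continuous functions are coded as in~\cite[Sections~II.5 and~II.6]{Simpson}. Thus $\X$ is the completion of a countable set $X$, and a point is a sequence $\la x_i\ra$ in $X$ with $d(x_i,x_j)\leq2^{-i}$ for $i\leq j$. A set computes a point if it computes some sequence representing it. The remaining codes are those of~\cite{FSTY}.

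\begin{Definition}\
\begin{enumerate}[label=(\alph*)]
\item A \emph{potential} $V\colon\X\to[0,\infty)$ is coded by a sequence of continuous functions $V_0\leq V_1\leq\cdots$ converging pointwise to $V$.

\item A \emph{Baire code} is a well-founded tree in which leaves are labeled by partial continuous functions and every other node $\sigma$ has all the children $\sigma^\frown\la s\ra$. An \emph{evaluation} at $x$ is a family of points $v_\sigma$ such that $v_\sigma=c(x)$ at a leaf labeled $c$, and $v_\sigma=\lim_s v_{\sigma^\frown\la s\ra}$ elsewhere. The coded function sends $x$ to the value at the root.

\item A \emph{Borel code} is a well-founded tree in which leaves are labeled by rational open balls and other nodes by $\bigcup$ or $\bigcap$.\footnote{A union that might have no terms can be padded with the intersection of two disjoint balls.} An \emph{evaluation} at $x$ assigns truth values to the nodes in accordance with the labels, and $x$ is in the coded set if the root is true. A \emph{Borel function} is given by a sequence of coded sets $\Upsilon_B$, indexed by the rational open balls, which are monotone in $B$ and disjoint for disjoint balls. Its value at $x$ is the point $y$ such that $x\in\Upsilon_B$ whenever $y\in B$.
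\end{enumerate}
\end{Definition}

Evaluations are unique in $\aca$, by arithmetical transfinite induction. We need to pass from codes to jump hierarchies and back. The first passage is a standard effective transfinite recursion (compare~\cite[Lemma~3.6]{FSTY}).

\begin{Lemma}[$\atr$]\label{lemBound}
Let $f\colon\X\to\X$ be Baire or Borel, and let $Z$ compute the codes for $\X$ and $f$. There is a well-order $\prec$ such that $f(x)\leT W^\prec$ whenever $Z\leT W$ and $x\leT W'$.
\end{Lemma}

\begin{proof}
If $f$ is Baire, let $S$ be its code. If $f$ is Borel, form $S$ by joining the codes $\Upsilon_B$ at a new root, whose value is to be $f(x)$. A single arithmetical formula defines the value at a node from $x$, $Z$ and the sequence of values at its children. This is clear for leaves, limits, unions and intersections. At the new root, let $y_i$ be the least centre of a ball $B$ of radius $2^{-i-1}$ with $x\in\Upsilon_B$. Such a ball meets every ball containing $f(x)$, so $d(y_i,f(x))\leq2^{-i-1}$ and $\la y_i\ra$ represents $f(x)$. Hence $\atr$ provides the values. By Post's theorem there is a standard $k\geq1$ with the following property: if $U$ computes $W$ and the sequence of values at the children of $\sigma$, then $U^{(k)}$ computes the value at $\sigma$, uniformly in $\sigma$ and the indices.

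Let $\prec$ be the Kleene--Brouwer order of $S$ with each node replaced by a block of $k$ points. Let $Y$ be the hierarchy over $W$. If the block of $\sigma$ begins at $\alpha$ and ends at $\beta$, put $U_\sigma=Y_{\prec\alpha}\oplus W$ and $E_\sigma=Y_\beta$. Then $E_\sigma$ uniformly computes $U_\sigma^{(k)}$, and $U_\sigma$ contains the column $E_\tau$ for each child $\tau$ of $\sigma$. By the recursion theorem there is a program $e$ which, given $\sigma$ and the oracle $E_\sigma$, applies the uniform procedure above to the $U_\sigma$-index of the sequence $\la\Phi_e^{E_\tau}(\tau,\cdot):\tau\text{ a child of }\sigma\ra$. By arithmetical transfinite induction, $\Phi_e^{E_\sigma}(\sigma,\cdot)$ is the value at $\sigma$. At the root this gives $f(x)\leT W^\prec$.
\end{proof}

The second passage concerns the Baire space $\Nb^\Nb$, where $d(x,y)=2^{-n}$ if $x$ and $y$ first differ at $n$. Its balls are the cylinders $[\tau]=\{x:\tau\sqsubset x\}$. We code pairs of points by interleaving and sets by characteristic functions, reading any nonzero entry as $1$. A \emph{functional} is a Turing functional on $\Nb^\Nb$, possibly with a set parameter. A total functional $c$ is continuous, and $c^{-1}[\tau]$ is the union of the $[\rho]$ such that $c$ outputs $\tau$ from $\rho$ within $|\rho|$ steps. So $c$ is both Baire and Borel, provably in $\rca$.

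Call a partial map $g$ on $\Nb^\Nb$ \emph{representable} if some Baire code, labeled by total functionals with a common parameter, has an evaluation with root value $g(w)$ at every $w$ in the domain of $g$.

\begin{Lemma}[$\aca$]\label{lemCodes}\
\begin{enumerate}[label=(\roman*)]
\item A composition of two representable maps is representable.
\item For each well-order $\prec$, the map $J_\prec(x,Z)=(x,Z^\prec)$, defined where $Z^\prec$ exists, is representable.
\item Every arithmetically definable partial map is representable.
\item Every total representable map is both Baire and Borel.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) To represent $g\circ h$, replace each leaf of the code for $g$, say with label $c$, by a copy of the code for $h$ in which every label $b$ is changed to $c\circ b$. The tree remains well-founded. To evaluate it at $w$, use the evaluation of $g$ at $h(w)$ on the old nodes, and on each copy use the image under $c$ of the evaluation of $h$ at $w$. Limits are preserved because $c$ is total and continuous.

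(ii) Add a greatest element $\infty$ to $\prec$, and let $o$ be the least element of the resulting order. For $\alpha\neq o$ and $s\in\Nb$, let $\alpha[s]$ be the $\prec$-greatest element of the finite set $\{o\}\cup\{\beta<s:\beta\prec\alpha\}$. Let $c_{\beta,s}$ be the total functional which takes $(x,U\oplus Z)$ and adds to $U$ each pair $\la n,\beta\ra$ such that $n$ enters $(U\oplus Z)'$ within $s$ steps.

Suppose that the hierarchy $Y$ over $Z$ exists, and put $w_\alpha=(x,Y_{\prec\alpha}\oplus Z)$. For $\alpha\neq o$ we have
\begin{equation}\label{eqLimit}
w_\alpha=\lim_{s\to\infty}c_{\alpha[s],s}(w_{\alpha[s]}).
\end{equation}
Indeed, the set of pairs in the $s$-th term is included in $Y_{\prec\alpha}$. It contains a given $\la n,\gamma\ra\in Y_{\prec\alpha}$ as soon as $s$ exceeds both $\gamma$ and the stage at which $n$ enters $Y_\gamma$, since then $\gamma\preccurlyeq\alpha[s]$.

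We unfold \eqref{eqLimit} into a code, attaching an element $\alpha_\sigma$ and a total functional $C_\sigma$ to each node by ordinary recursion on its length. The root gets $\infty$ and the identity. If $\alpha_\sigma=o$, then $\sigma$ is a leaf, with label $(x,Z)\mapsto C_\sigma(x,\varnothing\oplus Z)$. Otherwise $\sigma^\frown\la s\ra$ gets $\alpha_\sigma[s]$ and $C_\sigma\circ c_{\alpha_\sigma[s],s}$. The tree is well-founded because $\alpha[s]\prec\alpha$. The family $v_\sigma=C_\sigma(w_{\alpha_\sigma})$ is computable from $x$, $Z^\prec$ and $\prec$. It is an evaluation by \eqref{eqLimit} and the continuity of $C_\sigma$, and its root value is $w_\infty=(x,Z^\prec)$.

(iii) A partial functional $\Phi$ is representable: on its domain it is the limit of the total functionals that run each computation for $s$ steps and output $0$ if it has not halted. By Post's theorem, an arithmetical map with parameter $A$ agrees on its domain with $w\mapsto\Phi(J_\prec(w,w\oplus A))$ for some functional $\Phi$ and finite order $\prec$. Now use (i) and (ii).

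(iv) The map is Baire by definition. At a node $\sigma$ that is not a leaf, every evaluation satisfies
\[
v_\sigma\in[\tau]\iff\exists n\,\forall s\geq n\ \ v_{\sigma^\frown\la s\ra}\in[\tau].
\]
So we obtain a Borel code for the preimage of $[\tau]$, uniformly in $\tau$, by writing $\bigcup_n\bigcap_{s\geq n}$ for each $\lim_s$ and the open set $c^{-1}[\tau]$ for each label $c$. A path through the new tree would give a path through the old one. At each point, an evaluation of the new code is arithmetical in the evaluation of the old code.
\end{proof}

\section{The equivalence with the TLPP}

We write $\cfp$ for the statement that $f$ has a fixed point whenever $\X$ is a coded complete separable metric space, $V$ is a coded potential, and $f$ is a total coded function satisfying the inequality of Definition~\ref{defSystem}. We begin by deriving it from $\tlpp$.

\begin{Proposition}[$\tlppo$]\label{propForward}
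The $\cfp$ holds for Baire $f$ and for Borel $f$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thmTowsner} we may use $\atr$. Let $(\X,f,V)$ be a Caristi system. After replacing $V$ by $2V$, we have
\begin{equation}\label{eqStrict}
d(x,f(x))<V(x)-V(f(x))\qquad\text{whenever }f(x)\neq x.
\end{equation}
Let $Z$ compute the codes of the system. Let $T$ be the tree of finite sequences $\la q_0,a_0,q_1,a_1,\ldots\ra$, with $q_n\in\Qb^{>0}$ and $a_n\in X$, which satisfy each of the inequalities
\[
V_n(a_n)<q_n,\qquad d(a_n,a_{n+1})<q_n-q_{n+1}
\]
whose terms are all present. Rationals appear through their codes, so it is their codes that the lexicographic order compares.

\begin{Claim}
Let $y\in\X$ and $\sigma=\la q_0,a_0,\ldots,a_{n-1},q_n\ra\in T$. Suppose that $V(y)<q_n$ and, if $n>0$, that $d(a_{n-1},y)<q_{n-1}-q_n$. Then $\sigma$ extends to a path computable from $y\oplus Z$.
\end{Claim}

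To prove this, fix a rational $p$ with $V(y)<p<q_n$, and put $q_{m+1}=(p+q_m)/2$ for $m\geq n$. For $m=n,n+1,\ldots$ choose $a_m\in X$ with
\[
V_m(a_m)<q_m,\qquad d(a_{m-1},a_m)<q_{m-1}-q_m\ \ (\text{if }m>0),\qquad d(a_m,y)<q_m-q_{m+1}.
\]
All three conditions hold with $y$ in place of $a_m$, the second by hypothesis or by the choice of $a_{m-1}$. They are open, so some element of $X$ satisfies them. They are $\Sigma^0_1$ in $y\oplus Z$, so we can search for one. This proves the claim.

The case $n=0$ shows that $T$ has a path. We may assume that $Z\leT T$, by coding rationals as even numbers and adding a dead end $\la2i+1\ra$ for each $i\in Z$. Take $\prec$ from Lemma~\ref{lemBound}, let $\Lambda=\la q_0,a_0,\ldots\ra$ be given by $\tlpp$ for $T$ and $\prec$, and put $W=\Lambda\oplus T$.

The $q_n$ decrease strictly to a limit $t$, and $d(a_n,a_m)<q_n-q_m$ for $n<m$. So the $a_n$ converge to a point $x$ with $d(a_n,x)\leq q_n-t$. We have $x\leT W'$, because $W'$ computes a Cauchy modulus for $\la q_n\ra$. For $k\leq n$ we have $V_k(a_n)\leq V_n(a_n)<q_n$. Letting first $n$ and then $k$ tend to infinity gives $V(x)\leq t$. Thus $d(a_n,x)\leq q_n-V(x)$ for all $n$.

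Suppose that $y=f(x)$ differs from $x$. By \eqref{eqStrict} there is a rational $r$ with $V(y)<r<V(x)-d(x,y)$. Then, for every $n$,
\[
d(a_n,y)\leq q_n-V(x)+d(x,y)<q_n-r.
\]
Since the rationals $q_1,q_2,\ldots$ are distinct, some $q_{n+1}$ has a larger code than $r$. By the claim, $\la q_0,a_0,\ldots,q_n,a_n,r\ra$ extends to a path $\Gamma\leT y\oplus Z$. Then $\Gamma<\Lambda$, and $\Gamma\leT W^\prec$ by Lemma~\ref{lemBound}. This contradicts the choice of $\Lambda$, so $f(x)=x$.
\end{proof}

Both steps of the reversal follow one pattern. A point is a list of attempted witnesses, the potential charges $2^{-n}$ if the $n$-th attempt is wrong, and $f$ corrects one attempt. The first step reproves~\cite[Proposition~5.7]{FSTY}.

\begin{Proposition}[$\rca$]\label{propACA}
If $\aca$ fails, then there is a Caristi system $(\Nb^\Nb,f,V)$ with no fixed point in which $f$ is a total functional.
\end{Proposition}

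\begin{proof}
Let $h\colon\Nb\to\Nb$ be an injection whose range does not exist~\cite[Lemma~III.1.3]{Simpson}. Put
\[
V(x)=\sum\{2^{-n}:h(x(n))\neq n\}.
\]
This is a potential, coded by its partial sums. For each $x$ there is an $m$ with $x(h(m))\neq m$, since otherwise the range of $h$ would be $\{n:h(x(n))=n\}$. Search for the least such $m$, and obtain $f(x)$ from $x$ by changing the entry at $h(m)$ to $m$. As $h$ is injective, this removes exactly the term $2^{-h(m)}$ from the sum. So $V(x)-V(f(x))=2^{-h(m)}=d(x,f(x))>0$.
\end{proof}

\begin{Proposition}[$\aca$]\label{propReverse}
If $\tlpp$ fails, then there is a Caristi system $(\Nb^\Nb,f,V)$ with no fixed point in which $f$ is both Baire and Borel.
\end{Proposition}

\begin{proof}
Fix a tree $T$ with a path $P$, and a well-order $\prec$, for which $\tlpp$ fails. This means that
\begin{equation}\label{eqFail}
\text{for each $\Lambda\in[T]$, the set $(\Lambda\oplus T)^\prec$ exists and computes some $\Gamma\in[T]$ with $\Gamma<\Lambda$.}
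\end{equation}
Enumerate $\Nb^{<\Nb}$ as $\sigma_0,\sigma_1,\ldots$. The $n$-th column of $x\in\Nb^\Nb$ is given by $(x)_n(i)=x(\la i,n\ra)$, where the pairing function satisfies $\la i,n\ra\geq n$. Call this column \emph{correct} if $\sigma_n\sqsubset(x)_n\in[T]$, and put
\[
V(x)=\sum\{2^{-n}:\text{the $n$-th column of $x$ is not correct}\}.
\]
This is a potential, being the increasing limit of the continuous functions
\[
V_k(x)=\sum\{2^{-n}:n<k,\text{ and either }\sigma_n\not\sqsubset(x)_n\text{ or }(x)_n{\upharpoonright}k\notin T\}.
\]

Given $x$, let $S_x\subseteq T$ consist of the initial segments of $P$ and of the correct columns of $x$. This tree has no dead ends, so always taking the least child yields its leftmost path $\Lambda_x$. By \eqref{eqFail}, the set $(\Lambda_x\oplus T)^\prec$ computes a path through $T$ to the left of $\Lambda_x$. Let $\Gamma_x$ be the one with the least index. Since $\Gamma_x\notin[S_x]$, there is a least $n$ with $\sigma_n\sqsubset\Gamma_x$ and $\sigma_n\notin S_x$. Obtain $f(x)$ from $x$ by replacing the $n$-th column with $\Gamma_x$.

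That column was not correct, because $\sigma_n\notin S_x$, and it is correct now. No other column has changed. Hence
\[
0<d(x,f(x))\leq2^{-n}=V(x)-V(f(x)).
\]
Finally, $f$ is the composition
\[
x\ \longmapsto\ (x,\Lambda_x\oplus T)\ \longmapsto\ \bigl(x,(\Lambda_x\oplus T)^\prec\bigr)\ \longmapsto\ f(x),
\]
which is total by \eqref{eqFail}. The middle map is $J_\prec$, and the other two are arithmetical with parameters $T$ and $P$. By Lemma~\ref{lemCodes}, $f$ is both Baire and Borel.
\end{proof}

Together, the three propositions give the full equivalence.

\begin{Theorem}[$\rca$; {\cite[Theorem~6.10]{FSTY}}]
Each of these statements implies the others:
\begin{enumerate}[label=(\alph*)]
\item $\tlpp$;
\item the $\cfp$ for Baire $f$;
\item the $\cfp$ for Borel $f$;
\item the $\cfp$ for Baire $f$ on $\Nb^\Nb$;
\item the $\cfp$ for Borel $f$ on $\Nb^\Nb$.
\end{enumerate}
\end{Theorem}

\begin{proof}
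If (a) holds, then Proposition~\ref{propForward} gives (b)--(e). If (a) fails, apply Proposition~\ref{propACA} or Proposition~\ref{propReverse}, according as $\aca$ fails or holds. Either gives a Caristi system on $\Nb^\Nb$ whose map is both Baire and Borel and has no fixed point. This one system refutes all of (b)--(e).
\end{proof}

\end{document}
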